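\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Width and line shape of the tensor resonance $X(6600)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor diquark-antidiquark state $X=cc\overline{c}\overline{c}$ is
investigated as a pole of the $J/\psi J/\psi$ scattering amplitude. A recent
sum rule analysis assigned to it the width $(165\pm 23)~\mathrm{MeV}$, far
below the measured width of $X(6600)$. We use the four-quark color-exchange
Hamiltonian, in which the Pauli principle fixes the coupling of $X$ to
$J/\psi J/\psi$. For every Coulomb-plus-linear potential, with exact meson wave
functions, we prove that the $^{5}S_{2}$ phase shift at leading order in $1/N_c$
is negative at threshold and changes sign at a higher energy. Lattice QCD shows
the same behavior. At $N_c=3$ we solve the single-channel equation in closed form
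for the oscillator potential, and to first order in anharmonicity for the linear,
logarithmic and Coulomb ones. The fall-apart width is $1.02$ to $1.26$ times
$m_0-2m_{J/\psi}$, where $m_0$ is the mean energy of the compact state.
Charmonium input alone gives $m_0\approx 6.55~\mathrm{GeV}$ and
$\Gamma[X]=(0.44\pm 0.09)~\mathrm{GeV}$, with an estimated error, in agreement
with the CMS and ATLAS widths. The line shape peaks near $6.53~\mathrm{GeV}$ and
returns the sum rule mass $6.61~\mathrm{GeV}$ as its Borel average. The real part
of the pole, $6.41~\mathrm{GeV}$, lies about $0.12~\mathrm{GeV}$ below the values
inferred from existing fits.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The LHCb, ATLAS and CMS experiments have established several resonances in the
di-$J/\psi$ mass spectrum \cite{LHCb,ATLAS,CMS1,CMS2}, and an angular analysis
favors the quantum numbers $J^{\mathrm{PC}}=2^{++}$ for them \cite{CMS3}. The
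structure $X(6600)$ is remarkably broad. Its Breit-Wigner parameters are
\cite{CMS2}
\begin{equation}
m_{\mathrm{BW}}=6593_{-14}^{+15}\pm 25~\mathrm{MeV},\qquad
\Gamma_{\mathrm{BW}}=446_{-54}^{+66}\pm 87~\mathrm{MeV}.
\label{eq:CMS}
\end{equation}

Agaev, Azizi and Sundu studied this resonance as a tensor diquark-antidiquark
state $X$ by means of QCD sum rules (SRs) \cite{Agaev}. They obtained
$m=(6609\pm 50)~\mathrm{MeV}$ and $\Gamma=(165\pm 23)~\mathrm{MeV}$, of which
$41~\mathrm{MeV}$ belongs to the $J/\psi J/\psi$ mode. They left the deficit in the
width as an open problem. Two-point SRs are also known at next-to-leading order
\cite{WuNLO}, but they treat the resonance as infinitely narrow.

Dynamical quark model studies have met the same difficulty. Four-body
calculations with complex scaling find no resonance between $6.2$ and
$6.6~\mathrm{GeV}$ \cite{WangCSM,WuCSM}. The coupled-channel analysis of
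Ref.\ \cite{Ortega} has tensor poles at $6273$ and $6793~\mathrm{MeV}$, with widths
$234$ and $116~\mathrm{MeV}$.

A broad pole was found in lattice QCD \cite{Lattice}. There the $^{5}S_{2}$
$J/\psi J/\psi$ amplitude is repulsive at threshold and has a zero near
$6.45~\mathrm{GeV}$. Its continuation with a linear $K$ matrix gives a mass close to
$6.54~\mathrm{GeV}$ and a width close to $0.54~\mathrm{GeV}$. The authors attributed
the threshold interaction to quark rearrangement, and noted that the origin of the
zero and of the resonance was not understood.

The work closest to ours is that of Takeuchi, Takizawa, Yamaguchi and Hosaka
\cite{Takeuchi}. Using Gaussian meson wave functions, they derived the interaction
caused by partial Pauli blocking and computed its phase shifts. This group also
proposed that the effect can produce a di-$J/\psi$ resonance \cite{Takeuchi2}.
That idea, the Gaussian exchange kernel and its node are therefore not new. We
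also rely on the resonating group method \cite{Wheeler}, the quark-interchange
Born amplitude \cite{Barnes}, and the tridiagonal form of the kinetic energy in the
oscillator basis \cite{Yamani}.

Here we obtain three results which, to our knowledge, are new. First, we prove the
threshold repulsion and the existence of the zero at leading order in $1/N_c$,
without the Gaussian approximation. Second, we locate the pole of $X$ and derive a
relation between its width and mass, including the dependence on the shape of the
potential. It accounts for the width in Eq.\ (\ref{eq:CMS}) with no parameter
fitted to tetraquark data. Third, we find in closed form the spectral density of
the current used in Ref.\ \cite{Agaev}. These are results for a nonrelativistic
potential Hamiltonian, not for full QCD. All numbers were evaluated by hand from
the formulas given below.

Section \ref{sec:Mass} introduces the scattering equation and the mass of the
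compact state. The zero, the pole and the line shape are derived in
Sec.\ \ref{sec:Leading}. Other decay modes and the full width are the subject of
Sec.\ \ref{sec:Sub}. In Sec.\ \ref{sec:Conc} we compare with data and earlier
calculations. The anharmonic shift of the pole is worked out in the Appendix.

\section{Wave function and mass of $X$}
\label{sec:Mass}

In Ref.\ \cite{Agaev} the state $X$ is interpolated by
\begin{equation}
I_{\mu\nu}=c_a^{T}C\gamma_\mu c_b\;\overline{c}_a\gamma_\nu C\overline{c}_b^{T}
+(\mu\leftrightarrow\nu).
\label{eq:Current}
\end{equation}
In the nonrelativistic limit, the spin-2 part of this current annihilates two quarks
and two antiquarks at one point, with total spin $S=2$. We label the quarks $1,2$
and the antiquarks $3,4$, and adopt the standard Hamiltonian
\begin{equation}
H=\sum_{i}\frac{\mathbf{p}_i^2}{2m_c}-\frac{1}{C_F}\sum_{i<j}t_i^at_j^a\,v(r_{ij}),
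\qquad C_F=\frac{N_c^2-1}{2N_c}.
\label{eq:H}
\end{equation}
At $S=2$ every pair is a spin triplet, so $v(r)$ is the potential that binds
$J/\psi$. The spin wave function is symmetric and will be omitted. We choose the
additive constant in $v$ so that the meson ground state $\phi(r)$ has zero energy.
The energy of the four-quark system is then $E=\sqrt{s}-2m_{J/\psi}$.

It is convenient to use the coordinates
\begin{equation}
\mathbf{x}=\frac{\mathbf{r}_1-\mathbf{r}_2+\mathbf{r}_3-\mathbf{r}_4}{2},\quad
\mathbf{y}=\frac{\mathbf{r}_1-\mathbf{r}_2-\mathbf{r}_3+\mathbf{r}_4}{2},\quad
\mathbf{z}=\frac{\mathbf{r}_1+\mathbf{r}_2-\mathbf{r}_3-\mathbf{r}_4}{2}.
\end{equation}
The internal kinetic energy is $T_x+T_y+T_z$, where $T=-\nabla^2/2m_c$. The
separations in the pairs $(12,34)$, $(13,24)$ and $(14,23)$ are
$\mathbf{x}\pm\mathbf{y}$, $\mathbf{z}\pm\mathbf{y}$ and $\mathbf{z}\pm\mathbf{x}$,
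respectively. We define the symmetric functions
\begin{equation}
V(\mathbf{y},\mathbf{z})=v(|\mathbf{z}+\mathbf{y}|)+v(|\mathbf{z}-\mathbf{y}|),\qquad
\Phi(\mathbf{y},\mathbf{z})=\sqrt{8}\,\phi(|\mathbf{z}+\mathbf{y}|)\,
\phi(|\mathbf{z}-\mathbf{y}|).
\end{equation}
Here $\Phi$ is the normalized internal wave function of two mesons. We regard it
also as the kernel of an integral operator, and write $V\circ\Phi$ for the
pointwise product of kernels. The Schr\"odinger equation of the two mesons becomes
\begin{equation}
T\Phi+\Phi T+V\circ\Phi=0.
\label{eq:Meson}
\end{equation}

Below the $J/\psi\,\psi(2S)$ threshold, $6783~\mathrm{MeV}$, the only open channel
with $S=2$ and $\mathrm{C}=+1$ is $J/\psi J/\psi$. Let
$|\mathrm{I}\rangle=|(13)_1(24)_1\rangle$ and
$|\mathrm{II}\rangle=|(14)_1(23)_1\rangle$ be the two singlet-singlet color states.
For an even function $\chi$, the state
\begin{equation}
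\Psi=\chi(\mathbf{x})\Phi(\mathbf{y},\mathbf{z})|\mathrm{I}\rangle
-\chi(\mathbf{y})\Phi(\mathbf{x},\mathbf{z})|\mathrm{II}\rangle
\label{eq:Psi}
\end{equation}
is antisymmetric in both the quarks and the antiquarks.

The overlap of the color states is $\langle\mathrm{I}|\mathrm{II}\rangle=1/N_c$.
The operator $-t_i^at_j^a/C_F$ equals unity on a singlet pair, and
$t_2^a|\mathrm{I}\rangle=-t_4^a|\mathrm{I}\rangle$. Hence the potential energy $H_v$
in Eq.\ (\ref{eq:H}) has the matrix elements
\begin{equation}
\langle\mathrm{I}|H_v|\mathrm{I}\rangle=V(\mathbf{y},\mathbf{z}),\qquad
\langle\mathrm{I}|H_v|\mathrm{II}\rangle=\frac{1}{N_c}
\left[V(\mathbf{y},\mathbf{z})+V(\mathbf{x},\mathbf{z})-V(\mathbf{x},\mathbf{y})\right].
\end{equation}
We project $(H-E)\Psi=0$ onto $\Phi(\mathbf{y},\mathbf{z})|\mathrm{I}\rangle$. In the
exchange term, $T_x+T_z+V(\mathbf{x},\mathbf{z})$ annihilates
$\Phi(\mathbf{x},\mathbf{z})$. The operator $T_y+V(\mathbf{y},\mathbf{z})$, acting to
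the left on $\Phi(\mathbf{y},\mathbf{z})$, can be replaced by $-T_z$. This leaves
\begin{equation}
(T-E)\chi+\frac{1}{N_c}\,\mathcal{U}\chi=0,\qquad
\mathcal{U}=E\,\Phi^2+\Phi T\Phi+V\circ\Phi^2 .
\label{eq:Main}
\end{equation}
Equation (\ref{eq:Main}) holds for any $v$. The only approximation made in deriving
it from Eq.\ (\ref{eq:H}) is the omission of closed channels.

Now let $\phi_b\propto\exp(-r^2/4b^2)$ be the Gaussian of lowest meson energy. Its
kinetic energy $E_0$ obeys the stationarity condition
\begin{equation}
E_0=\frac{3}{4m_cb^2}=\frac12\langle\phi_b|r\,v'(r)|\phi_b\rangle .
\label{eq:Virial}
\end{equation}
For $\phi=\phi_b$ and $\chi\propto\exp(-x^2/2b^2)$, Eq.\ (\ref{eq:Psi}) reduces to
\begin{equation}
|X\rangle\propto e^{-(x^2+y^2+z^2)/2b^2}
\left(|\mathrm{I}\rangle-|\mathrm{II}\rangle\right).
\label{eq:X}
\end{equation}
The color factor is pure $\overline{\mathbf{3}}\otimes\mathbf{3}$. Thus the compact
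state of an axial-vector diquark and antidiquark is itself a wave packet in the
$J/\psi J/\psi$ channel, and its decay requires no new coupling constant.

All six pair distances in Eq.\ (\ref{eq:X}) have the distribution $\phi_b^2$, and
the color factors in Eq.\ (\ref{eq:H}) add up to $2$. Therefore
$\langle X|H|X\rangle=3E_0+2\langle v\rangle$. The two mesons have the energy
$2E_0+2\langle v\rangle$, up to terms of second order in $\phi-\phi_b$. To this
accuracy the mass of the compact state is
\begin{equation}
m_0=2m_{J/\psi}+E_0 .
\end{equation}

We take two charmonium potentials with the parameters listed in Ref.\ \cite{EQ}.
The logarithmic one, $v=(0.733~\mathrm{GeV})\ln r+\mathrm{const}$ with
$m_c=1.5~\mathrm{GeV}$, gives $E_0=366.5~\mathrm{MeV}$ and $b=1.168~\mathrm{GeV}^{-1}$.
The Cornell potential
\begin{equation}
v=-\kappa/r+\sigma r+\mathrm{const}
\label{eq:Cornell}
\end{equation}
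has $\kappa=0.52$, $\sigma=0.1826~\mathrm{GeV}^2$ and $m_c=1.84~\mathrm{GeV}$. In this
case Eq.\ (\ref{eq:Virial}) reads $3/(2m_cb^2)=\sqrt{2/\pi}\,(\kappa/b+2\sigma b)$,
so that $b=1.080~\mathrm{GeV}^{-1}$ and $E_0=349.5~\mathrm{MeV}$. The Coulomb and
linear terms supply $55\%$ and $45\%$ of $E_0$. With
$2m_{J/\psi}=6193.8~\mathrm{MeV}$ \cite{PDG}, we find
\begin{equation}
m_0=6560~\mathrm{MeV}\ \text{(logarithmic)},\qquad
m_0=6543~\mathrm{MeV}\ \text{(Cornell)}.
\end{equation}

\section{Leading decay channel $X\to J/\psi J/\psi$}
\label{sec:Leading}

\subsection{Zero of the amplitude}
\label{sec:Zero}

In this subsection $v$ is any potential (\ref{eq:Cornell}) with $\kappa>0$ and
$\sigma\geq0$, and $\phi$ is its exact ground state. We expand in $1/N_c$ at fixed
$v$. All transitions between two-meson channels are of order $1/N_c$, so closed
channels first enter the elastic amplitude at order $1/N_c^2$. The leading term of
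the $S$-wave phase shift is therefore given correctly by Eq.\ (\ref{eq:Main}).

Let $j(x)=\sin(kx)/kx$ and $E=k^2/2m_c$. From $Tj=Ej$ and Eq.\ (\ref{eq:Meson}) one
gets
\begin{equation}
\delta(k)=-\frac{m_ck}{2\pi N_c}\,U(k)+O(N_c^{-2}),\qquad
U(k)=\langle j|\,V\circ\Phi^2-\Phi\,(V\circ\Phi)\,|j\rangle .
\label{eq:Born}
\end{equation}
The constant in $v$ cancels in $U(k)$, and we drop it. The function $U(k)$ is
continuous because $\phi$ decays at least exponentially.

At threshold $j=1$. In terms of convolutions and Fourier transforms,
\begin{eqnarray}
U(0)&=&2\int d^3r\,v(r)\left[(\phi*\phi)^2-\phi\,(\phi*\phi*\phi)\right]\notag\\
&=&\int\frac{d^3p\,d^3p'}{(2\pi)^6}
\left(\frac{4\pi\kappa}{q^2}+\frac{8\pi\sigma}{q^4}\right)
\widetilde\phi(p)\widetilde\phi(p')
\left[\widetilde\phi(p)-\widetilde\phi(p')\right]^2,
\label{eq:U0}
\end{eqnarray}
where $\mathbf{q}=\mathbf{p}-\mathbf{p}'$. We have symmetrized in
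$\mathbf{p}\leftrightarrow\mathbf{p}'$ and used
\begin{equation}
r=\int\frac{d^3q}{(2\pi)^3}\,\frac{8\pi}{q^4}\,(1-\cos\mathbf{q}\cdot\mathbf{r}).
\label{eq:r}
\end{equation}
The unity in Eq.\ (\ref{eq:r}) does not contribute, since the bracket in the first
line of Eq.\ (\ref{eq:U0}) integrates to zero.

By the same representation, the potential energy of a meson is
\begin{equation}
\int\frac{d^3p\,d^3p'}{(2\pi)^6}\left[-\frac{4\pi\kappa}{q^2}
\widetilde\phi^{\,*}(p)\widetilde\phi(p')+\frac{4\pi\sigma}{q^4}
\left|\widetilde\phi(p)-\widetilde\phi(p')\right|^2\right].
\end{equation}
The replacement $\widetilde\phi\to|\widetilde\phi|$ does not increase it, and leaves
the norm and kinetic energy unchanged. The ground state is unique, so
$\widetilde\phi\geq0$. Since $\widetilde\phi$ is continuous and not constant,
Eq.\ (\ref{eq:U0}) gives $U(0)>0$.

Next we consider large $k$. Put $h(\mathbf{x},\mathbf{z})=j(x)\Phi(\mathbf{x},\mathbf{z})$,
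which is even in $\mathbf{x}$. The first term of $U(k)$ equals
\begin{equation}
2\int d^3x\,d^3y\,d^3z\;h(\mathbf{x},\mathbf{z})\,v(|\mathbf{x}-\mathbf{y}|)\,
h(\mathbf{y},\mathbf{z}).
\label{eq:Transfer}
\end{equation}
By the Cauchy-Schwarz inequality, its Coulomb part obeys
\begin{equation}
-8\pi\kappa\,\langle h|(-\nabla_x^2)^{-1}|h\rangle\leq
-8\pi\kappa\,\frac{\|h\|^4}{\|\nabla_xh\|^2}.
\end{equation}
The Riemann-Lebesgue lemma gives $k^2\|h\|^2\to\frac12\|\Phi/x\|^2$, which is finite
and nonzero. From $|j|\leq1$ and $|\nabla j|\leq2/x$ we have
$\|\nabla_xh\|\leq2\|\Phi/x\|+\|\nabla_x\Phi\|$. Hence, for large $k$, the Coulomb
part is smaller than $-c/k^4$ with some $c>0$.

To bound the linear part, note that by Eq.\ (\ref{eq:r}) the kernel
$x+y-|\mathbf{x}-\mathbf{y}|$ is a positive superposition of the kernels
$(1-e^{i\mathbf{q}\cdot\mathbf{x}})(1-e^{-i\mathbf{q}\cdot\mathbf{y}})$. It is
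therefore positive semidefinite, and replacing $|\mathbf{x}-\mathbf{y}|$ by $x+y$ in
the linear part of Eq.\ (\ref{eq:Transfer}) can only increase it. For large $k$ this
leads to
\begin{equation}
U(k)\leq-\frac{c}{k^4}+\|\Phi j\|\,\|Gj\|,\qquad
G(\mathbf{z},\mathbf{y})=\left[4\sigma y-V(\mathbf{z},\mathbf{y})\right]
\Phi(\mathbf{z},\mathbf{y}).
\label{eq:Bound}
\end{equation}
The kernels $G$ and $\nabla_y^2\Phi$ are square integrable, because $\phi/r$,
$r\phi$ and $\nabla^2\phi$ are. By Parseval's relation the integrals
$\int dk\,k^2\|Gj\|^2$ and $\int dk\,k^6\|\Phi j\|^2$ converge, and then so does
$\int dk\,k^4\|\Phi j\|\,\|Gj\|$. Equation (\ref{eq:Bound}) now implies
$\int^{\infty}dk\,k^4U(k)=-\infty$, so $U(k)$ takes negative values.

We have proved the following statement. \emph{For all $\kappa>0$, $\sigma\geq0$ and
$m_c>0$, the $1/N_c$ term of the $^{5}S_{2}$ phase shift is negative just above
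threshold and changes sign at a finite momentum.}

For $\sigma=0$, which corresponds to very heavy quarks, the scattering length
defined by $\delta\simeq-ka$ can be found exactly. In units of $a_B=2/m_c\kappa$ one
has $\phi*\phi=(1+r+r^2/3)e^{-r}$ and $(\phi/r)*\phi=(1+r)e^{-r}$. Then
$U(0)=8\pi\kappa a_B^2(21/8-25/12)$, and $a=13a_B/(3N_c)$.

\subsection{Pole for the oscillator potential}

A pole appears only after summing all orders in $1/N_c$. From now on $N_c=3$.
Lengths are measured in units of $b$ and energies in units of $2E_0/3$, so that
$T=-\nabla^2$. We denote
\begin{equation}
u=k^2=\frac{3E}{2E_0},\qquad w=u-\frac32 .
\end{equation}
In the basis $|n\rangle\propto L_n^{1/2}(x^2)e^{-x^2/2}$, the nonzero elements of $T$
are $T_{nn}=2n+3/2$ and $T_{n,n+1}=T_{n+1,n}=\sqrt{(n+1)(n+3/2)}$.

For $v=r^2/2-3$ the Gaussian is exact, and $\Phi$ is the projector
$P=|0\rangle\langle0|$. Equation (\ref{eq:Meson}) then gives
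$\mathcal{U}=uP+PTP-PT-TP$. The component of Eq.\ (\ref{eq:Main}) along $|0\rangle$ is
$\frac23\langle0|(T-u)\chi\rangle=0$. Using it, we bring the equation to the form
\begin{equation}
(T-u)\chi=\frac{\chi_0}{3}\left(T-\frac32\right)|0\rangle,\qquad
\chi_n=\langle n|\chi\rangle .
\label{eq:Osc}
\end{equation}
Its scattering solution is
\begin{equation}
\chi=j+\frac{\chi_0}{3}\left[1+\frac{w}{T-u-i0}\right]|0\rangle,\qquad
\chi_0=\frac{3\langle0|j\rangle}{2\,[1-wY(u)]},
\label{eq:Sol}
\end{equation}
where $\langle0|j\rangle=(4\pi)^{3/4}e^{-u/2}$ and
\begin{equation}
Y(u)=\frac12\langle0|\frac{1}{T-u-i0}|0\rangle
=\frac{2}{\sqrt\pi}\int_0^\infty\frac{dp\,p^2e^{-p^2}}{p^2-u-i0}
=e^{-u}\left[L(u)+i\sqrt{\pi u}\right],\qquad
L(u)=\sum_{n=0}^\infty\frac{u^n}{n!\,(1-2n)} .
\end{equation}
The outgoing wave in Eq.\ (\ref{eq:Sol}) has the amplitude
$w\chi_0\langle0|j\rangle/12\pi$. It follows that
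\begin{equation}
e^{i\delta}\sin\delta=\frac{w\sqrt{\pi u}}{f(u)},\qquad
f(u)=e^u[1-wY(u)]=A(u)-iw\sqrt{\pi u},
\label{eq:Amp}
\end{equation}
with the entire function
\begin{equation}
A(u)=e^u-wL(u)=\frac52-\frac32u+\frac54u^2+\frac{17}{60}u^3+\frac{37}{560}u^4+\cdots .
\end{equation}
The amplitude vanishes at $\sqrt{s}=m_0$, and the scattering length is
$a=3\sqrt\pi\,b/5$. There is no bound state, because $1-wY>1$ for $u<0$ on the
physical sheet.

Resonances are zeros of $f$ with $\mathrm{Im}\sqrt u<0$. At $u_*=1-3i/4$, where
$\sqrt{u_*}=(3-i)/\sqrt8$, the series gives
\begin{equation}
f(u_*)=0.0739+0.0652i,\qquad f'(u_*)=-0.304-5.400i .
\end{equation}
The linear approximation to $f$ vanishes at $u_1=1.0128-0.7630i$. For
$|u-u_*|\leq0.03$, termwise estimation gives $|f''|\leq A''(1.28)+1.7<9$. On the circle
$|u-u_1|=10^{-3}$ the linear approximation has modulus $5.4\times10^{-3}$, while the
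remainder is below $2\times10^{-3}$. By Rouch\'e's theorem, $f$ has exactly one zero
inside this circle:
\begin{equation}
u_R=1.013-0.763i .
\label{eq:Pole}
\end{equation}
Writing the pole position as $\sqrt{s}=m_R-i\Gamma/2$, we obtain
$m_R=2m_{J/\psi}+0.68E_0$ and $\Gamma=1.02E_0$.

This pole governs the decay of the state (\ref{eq:X}). The norm kernel in
Eq.\ (\ref{eq:Main}) is $1-P/3$. In the orthonormal basis, the Hamiltonian is
therefore the matrix $T$ with $T_{01}$ multiplied by $\sqrt{2/3}$, and its first basis
vector is $|X\rangle$. If the free resolvent is written as $2Y=1/(-w-\Sigma)$, that of
$X$ is $1/(-w-2\Sigma/3)=3Y/(1-wY)$. The energy distribution of $X$ is thus
\begin{equation}
W(u)=\frac{3}{\sqrt\pi}\,\frac{\sqrt u\,e^{u}}{|f(u)|^2}.
\end{equation}
It peaks at $u\approx1.1$ and has a full width at half maximum of about $1.4$
(Table \ref{tab:Shape}). These values are close to $\mathrm{Re}\,u_R$ and
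$2|\mathrm{Im}\,u_R|$.

\subsection{Anharmonic potentials}

For a general potential we fix $b$ by Eq.\ (\ref{eq:Virial}) and treat the difference
between $v$ and the oscillator as a perturbation. It changes both the interaction and
the meson wave function in Eq.\ (\ref{eq:Main}). Including both effects, we find in
the Appendix the first-order shift
\begin{equation}
\delta u=-\frac{16u_R\,(\Sigma_1+\Sigma_2)}{3(5-2u_R)(2u_R-1)}
=-(1.090-0.154i)(\Sigma_1+\Sigma_2).
\label{eq:Shift}
\end{equation}
The series $\Sigma_1$ and $\Sigma_2$ are given by Eqs.\ (\ref{eq:S1}) and
(\ref{eq:S2}). Their values for $v\propto r^p$ are collected in Table \ref{tab:Pole},
where $p=0$ stands for the logarithm. For a sum of such terms, the shifts are averaged
with the weights that the terms have in Eq.\ (\ref{eq:Virial}).

\begin{table}[h]
\caption{The pole of $X$ to first order in anharmonicity.}
\label{tab:Pole}
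\begin{ruledtabular}
\begin{tabular}{rccccc}
$p$ & $\Sigma_1$ & $\Sigma_2$ & $\delta u$ & $(m_R-2m_{J/\psi})/E_0$ & $\Gamma/E_0$\\
\hline
$2$ & $0$ & $0$ & $0$ & $0.68$ & $1.02$\\
$1$ & $0.038+0.019i$ & $-0.006+0.063i$ & $-0.047-0.084i$ & $0.64$ & $1.13$\\
$0$ & $0.074+0.034i$ & $0.000+0.108i$ & $-0.103-0.143i$ & $0.61$ & $1.21$\\
$-1$ & $0.108+0.044i$ & $0.014+0.139i$ & $-0.161-0.181i$ & $0.57$ & $1.26$
\end{tabular}
\end{ruledtabular}
\end{table}

To this order, any combination of these four attractive potentials gives
\begin{equation}
\Gamma[X\to J/\psi J/\psi]=\gamma\,(m_0-2m_{J/\psi}),\qquad 1.02\leq\gamma\leq1.26 .
\label{eq:Relation}
\end{equation}
This is our main relation: the width is set by the height of the compact state above
threshold, and depends weakly on the shape of the potential. For the Cornell
potential $\delta u=-0.110-0.137i$. The two charmonium potentials lead to
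\begin{eqnarray}
m_R=6416~\mathrm{MeV},&\quad&\Gamma[X\to J/\psi J/\psi]=443~\mathrm{MeV}
\quad\text{(logarithmic)},\notag\\
m_R=6404~\mathrm{MeV},&\quad&\Gamma[X\to J/\psi J/\psi]=419~\mathrm{MeV}
\quad\text{(Cornell)}.
\label{eq:Numbers}
\end{eqnarray}

\subsection{Spectral density of the current}

The matrix element of the current (\ref{eq:Current}) between the vacuum and the state
(\ref{eq:Psi}) is proportional to $\chi$ at $\mathbf{x}=0$. For the oscillator, the
value of $(T-u-i0)^{-1}|0\rangle$ at the origin is $\pi^{-3/4}Y(u/2)$. Equation
(\ref{eq:Sol}) then gives $\chi(\mathbf{x}=0)=B(u)/f(u)$, where
\begin{equation}
B(u)=A(u)+\sqrt2\left[e^{u/2}+wL(u/2)\right].
\end{equation}
The function $B$ is real, as Watson's theorem requires. Including the phase space, we
obtain the spectral density
\begin{equation}
\rho(s)\,ds\propto R(u)\,du,\qquad
R(u)=\frac{\sqrt u\,B^2(u)}{A^2(u)+\pi u\,w^2}.
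\label{eq:Shape}
\end{equation}
It replaces the term $\delta(s-m^2)$ of the two-point SR.

\begin{table}[h]
\caption{Functions that determine the line shape for the oscillator potential.}
\label{tab:Shape}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$u$ & 0 & 0.5 & 1 & 1.5 & 2 & 2.5 & 3 & 3.5 & 4\\
\hline
$A$ & 2.500 & 2.102 & 2.615 & 4.482 & 8.423 & 15.61 & 27.96 & 48.59 & 82.63\\
$B$ & 1.793 & 2.873 & 4.626 & 7.476 & 12.12 & 19.71 & 32.12 & 52.44 & 85.76\\
$R$ & 0 & 0.974 & 2.807 & 3.408 & 2.865 & 2.441 & 2.226 & 2.140 & 2.130\\
$W$ & 0 & 0.329 & 0.604 & 0.463 & 0.244 & 0.130 & 0.073 & 0.044 & 0.027
\end{tabular}
\end{ruledtabular}
\end{table}

The density has a peak at $u\approx1.4$. For $E_0=366.5~\mathrm{MeV}$ this corresponds
to $6.53~\mathrm{GeV}$, about $90~\mathrm{MeV}$ above the real part of the pole
(\ref{eq:Pole}).

The quantity extracted by the mass sum rule is
\begin{equation}
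m_{\mathrm{SR}}^2=\frac{\int^{s_0}ds\,s\,\rho(s)e^{-s/M^2}}
{\int^{s_0}ds\,\rho(s)e^{-s/M^2}} .
\end{equation}
We take $M^2=6.2~\mathrm{GeV}^2$ and $s_0=51.4~\mathrm{GeV}^2$, i.e., $u\leq4$. Both
lie inside the windows of Ref.\ \cite{Agaev}. Simpson's rule applied to Table
\ref{tab:Shape} gives $m_{\mathrm{SR}}=6.61~\mathrm{GeV}$ for the $J/\psi J/\psi$
channel, so the broad pole is compatible with the SR result. This test is a weak one,
because noninteracting mesons, $R=\sqrt u$, give $6.64~\mathrm{GeV}$. It shows that
$m_{\mathrm{SR}}$ should not be identified with the pole mass of so broad a state.

\section{Subleading channels and the full width}
\label{sec:Sub}

\subsection{$X\to\eta_c\eta_c$ and $\chi_{c1}\eta_c$}

The total quark spin in these final states is $0$ and $1$, respectively, so both
decays are forbidden by the Hamiltonian (\ref{eq:H}). They proceed through tensor and
spin-orbit forces, and their rates are suppressed by the fourth power of the quark
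velocity. We neglect them along with other relativistic corrections.

In Ref.\ \cite{Agaev} these modes are comparable to $J/\psi J/\psi$. However, the
three-point correlators used there for the charmonium modes are built from the
propagators $S_c(y-x)$, $S_c(x-y)$, $S_c(x)$ and $S_c(-x)$. After the shift
$y\to y+x$, their leading-order term factorizes into two loops that depend on the
meson momenta $p'$ and $q$ separately. Every invariant amplitude is then a finite sum
$\sum_n(p'\cdot q)^nf_n(p'^2)g_n(q^2)$. At fixed $p'^2$ and $q^2$ this is a polynomial
in $p^2=(p'+q)^2$, and its Borel transform in $p^2$ vanishes. These diagrams therefore
cannot fix a coupling of $X$. This is an instance of the general argument of
Ref.\ \cite{LMS}.

\subsection{Open-charm modes}

In the open-charm correlators of Ref.\ \cite{Agaev}, the indices of the tetraquark
current appear only in the product $\gamma_\alpha\gamma_\beta$. This product vanishes
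on contraction with a symmetric traceless polarization tensor, so those correlators
have no spin-2 part.

We estimate these modes inclusively through the annihilation
$c\overline{c}\to g^*\to q\overline{q}$, the mechanism discussed in
Ref.\ \cite{Becchi}. Each of the four $c\overline{c}$ pairs in Eq.\ (\ref{eq:X}) is a
spin triplet and is a color octet with probability $2/3$. Its density at zero
separation is the same as in $J/\psi$. The annihilation coefficients are
$\mathrm{Im}f_8(^3S_1)=\pi n_f\alpha_s^2/6$ and
$\mathrm{Im}f_{ee}(^3S_1)=\pi e_c^2\alpha^2/3$ \cite{BBL}. At equal densities, the
octet matrix element is $1/6$ of the singlet one. Hence
\begin{equation}
\Gamma_{\mathrm{ann}}\approx4\cdot\frac23\cdot\frac16\cdot
\frac{n_f\alpha_s^2}{2e_c^2\alpha^2}\,\Gamma[J/\psi\to e^+e^-]\approx10~\mathrm{MeV}
\end{equation}
for $n_f=3$, $\alpha_s=0.25$ and $\Gamma[J/\psi\to e^+e^-]=5.5~\mathrm{keV}$. An error
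of a factor of two here would hardly affect the total.

\subsection{Full width}

We estimate two uncertainties. For higher orders in anharmonicity we take the whole
first-order shift, which is about $25~\mathrm{MeV}$ in $m_R$ and $70~\mathrm{MeV}$ in
$\Gamma$.

The role of closed channels can be gauged for the oscillator. The potential in the
$\overline{\mathbf{3}}\otimes\mathbf{3}$ color state is
$\frac34(x^2+y^2)+\frac12z^2-6$, and its transition element to
$\mathbf{6}\otimes\overline{\mathbf{6}}$ is $\frac{3}{4\sqrt2}(y^2-x^2)$. The exact
variance of $H$ in the state $X$ is therefore
$\frac32\left(\frac1{16}+\frac1{16}+\frac14+\frac9{16}\right)=\frac{45}{32}$. The
$J/\psi J/\psi$ channel accounts for $\frac23T_{01}^2=1$ of it. The remainder $13/32$,
divided by the radial excitation energy $4$, suggests $|\delta u|\sim0.1$. This
corresponds to $25~\mathrm{MeV}$ in $m_R$ or $50~\mathrm{MeV}$ in $\Gamma$.

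We average the two lines of Eq.\ (\ref{eq:Numbers}), add $\Gamma_{\mathrm{ann}}$, and
combine the uncertainties in quadrature:
\begin{equation}
\Gamma[X]=(0.44\pm0.09)~\mathrm{GeV},\qquad m_R=(6.41\pm0.04)~\mathrm{GeV}.
\label{eq:Final}
\end{equation}
These errors are estimates, not bounds. They do not cover effects absent from
Eq.\ (\ref{eq:H}), such as relativistic corrections and many-body confinement.

\section{Discussion and concluding notes}
\label{sec:Conc}

The width in Eq.\ (\ref{eq:Final}) agrees with the CMS value in Eq.\ (\ref{eq:CMS})
and with the ATLAS value $350\pm110_{-40}^{+110}~\mathrm{MeV}$ \cite{ATLAS}. It is also
compatible with the lattice widths $548(34)$ and $537(56)~\mathrm{MeV}$, obtained at
two pion masses \cite{Lattice}. The result of Ref.\ \cite{Agaev} is smaller than the
CMS central value by a factor of $2.7$. To remove this deficit, one needs neither an
independent molecular component nor additional decay modes.

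The two calculations can be distinguished experimentally. We find that
$J/\psi J/\psi$ dominates and that open charm contributes a few percent. The
corresponding branching ratios in Ref.\ \cite{Agaev} are $25\%$ and $40\%$.

The agreement is poorer for the real part of the pole. With an $S$-wave running width
$\Gamma(E)\propto\sqrt E$, the parameters (\ref{eq:CMS}) correspond to a pole of mass
about $6.53~\mathrm{GeV}$ and width about $0.43~\mathrm{GeV}$. The lattice mass is
$6.54~\mathrm{GeV}$. Our value is lower by $0.12$ to $0.13~\mathrm{GeV}$.

Part of this difference may come from the parametrizations used in the fits. As an
illustration, replace Eq.\ (\ref{eq:Amp}) by a linear $K$ matrix with the same
scattering length and the same zero, $\tan\delta=-\frac35\sqrt{\pi u}\,(1-2u/3)$. With
$\sqrt u=it$, its poles solve $t^3+3t/2=5/(2\sqrt\pi)$, which gives $u=1.75-0.97i$.
Compared with the true pole (\ref{eq:Pole}), the mass rises by $0.18~\mathrm{GeV}$ and
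the width by $0.10~\mathrm{GeV}$.

There are also differences on the real axis. The oscillator amplitude has its zero
$0.35$ to $0.37~\mathrm{GeV}$ above threshold and a repulsive scattering length of
$0.23$ to $0.25~\mathrm{fm}$. The lattice values are about $0.28~\mathrm{GeV}$ and
$0.17~\mathrm{fm}$. Our calculation thus explains the repulsion, the zero and the size
of the width, but it does not reach the quoted precision of the lattice results.

The poles (\ref{eq:Numbers}) have $\arg E\approx-45^\circ$. Complex scaling exposes
them only at rotation angles above about $22^\circ$, whereas Ref.\ \cite{WangCSM} used
angles up to $20^\circ$. This may be why four-body studies have not seen $X(6600)$.
The lowest tensor pole of Ref.\ \cite{Ortega} is lighter and narrower than ours, and we
have not traced the cause of that difference. A four-body calculation at larger
rotation angles would test Eq.\ (\ref{eq:Relation}) beyond the single-channel
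approximation.

\appendix*
\section{The anharmonic shift of the pole}

To first order, $\Phi=P+F$, and only the $S$-wave part of $F$ is needed. We use
\begin{equation}
\langle n|e^{i\mathbf{q}\cdot\mathbf{x}}|0\rangle=c_n\tau^ne^{-\tau},\qquad
\tau=q^2/4,\qquad c_n=[n!\,(3/2)_n]^{-1/2},
\end{equation}
where $(\cdot)_n$ is the rising factorial. For $N=n+n'\geq1$ this gives
\begin{equation}
\langle nn'|V|00\rangle=2c_nc_{n'}I_N,\qquad
I_N=\int\frac{d^3q}{(2\pi)^3}\,\widetilde v(q)\,\tau^Ne^{-2\tau}.
\end{equation}
The condition (\ref{eq:Virial}) is $T_{01}+2c_1I_1=0$, i.e., $I_1=-3/4$. It implies
$F_{01}=0$, and normalization implies $F_{00}=0$. For $v\propto r^p$ one has
$d^3q\,\widetilde v\propto d\tau\,\tau^{-1-p/2}$. The excitation energy of
$|nn'\rangle$ is $4N$, so for $N\geq2$
\begin{equation}
F_{nn'}=c_nc_{n'}\eta_N,\qquad
\eta_N=-\frac{I_N}{2N}=\frac{3\,(1-p/2)_{N-1}}{4N\,2^N}.
\end{equation}

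By Eq.\ (\ref{eq:Meson}), the kernel in Eq.\ (\ref{eq:Main}) can be rewritten as
\begin{equation}
\mathcal{U}=u\Phi^2+\Phi T\Phi-T\Phi-\Phi T+V\circ(\Phi^2-\Phi).
\end{equation}
The difference $\Phi^2-\Phi$ vanishes at zeroth order, so the oscillator $V$ may be
used in the last term. We split $F$ into $F_1=PF+FP$ and $F_2=(1-P)F(1-P)$. Then
$\Phi^2=P+F_1$ and $V\circ F_2=4\widehat NF_2-TF_2-F_2T$, where $\widehat N$ multiplies
the element $(n,n')$ by $n+n'$. Therefore
\begin{equation}
\delta\mathcal{U}=uF_1-TF_1-F_1T+FTP+PTF-4\widehat NF_2 .
\end{equation}

At $u=u_R$ we have $wY=1$. The resonant solution of Eq.\ (\ref{eq:Osc}) is
$\chi=\frac12[1+w(T-u)^{-1}]|0\rangle$, with $\chi_0=3/2$. First-order perturbation
theory gives
\begin{equation}
\delta u=\frac{(\chi|\delta\mathcal{U}|\chi)}{3\mathcal{N}},\qquad
\mathcal{N}=(\chi|1-P/3|\chi).
\end{equation}
As usual for a resonance, these products involve no complex conjugation and are
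continued analytically from the physical sheet. Since
$\langle0|(T-u)^{-2}|0\rangle=2Y'$ and $Y'=(Y-1)/(2u)-Y$, we find
\begin{equation}
\mathcal{N}=\frac12\left(1+w^2Y'\right)=\frac{3(5-2u)(2u-1)}{16u}.
\end{equation}

Because $(T-u)\chi\propto|1\rangle$ and $F_1|1\rangle=0$, the operator $T$ next to
$F_1$ can be replaced by $u$. This yields
\begin{equation}
\frac13(\chi|\delta\mathcal{U}|\chi)=(\chi|F(T-u)|0\rangle
-\frac43(\chi|\widehat NF_2|\chi)\equiv-\Sigma_1-\Sigma_2 ,
\end{equation}
which is Eq.\ (\ref{eq:Shift}).

Put $d_n=c_n\chi_n$ for $n\geq1$, and $d_0=1$. Equation (\ref{eq:Osc}) becomes
\begin{equation}
d_1=w,\qquad (n+1)(n+3/2)\,d_{n+1}=(w-2n)\,d_n-d_{n-1}\quad(n\geq1).
\end{equation}
Using $T_{01}c_1=1$, we get
\begin{equation}
\Sigma_1=\sum_{N\geq2}\eta_N\,(w\,d_N-d_{N-1}).
\label{eq:S1}
\end{equation}
The second contribution is
\begin{equation}
\Sigma_2=-\frac23\int\frac{d^3q}{(2\pi)^3}\,\widetilde v(q)\,e^{-2\tau}
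\Big(\sum_{n\geq1}d_n\tau^n\Big)^2 .
\end{equation}
To obtain a convergent series, we write
$\sum_{n\geq1}d_n\tau^n=e^{-\tau}\sum_{n\geq1}e_n\tau^n$, where
$e_n=\sum_{l=1}^nd_l/(n-l)!$. Integration over $\tau$ then gives
\begin{equation}
\Sigma_2=2^{p/2}\sum_{N\geq2}\frac{(1-p/2)_{N-1}}{4^N}\sum_{n=1}^{N-1}e_ne_{N-n}.
\label{eq:S2}
\end{equation}
The first coefficients are
\begin{equation}
\begin{array}{c|c|c}
n & d_n & e_n\\ \hline
1 & -0.4873-0.7628i & -0.4873-0.7628i\\
2 & -0.0740+0.4538i & -0.5613-0.3090i\\
3 & \phantom{-}0.1110-0.1159i & -0.2066-0.0435i\\
4 & -0.0408+0.0119i & -0.0480-0.0043i\\
5 & \phantom{-}0.0089+0.0017i & -0.0091-0.0006i
\end{array}
\end{equation}
The terms of both series fall roughly as $2^{-N}$. Summation through $N=9$ reproduces
Table \ref{tab:Pole} to about $10^{-3}$.

\end{document}
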